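\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mat}[1]{{\bm{\mathrm{#1}}}}
\newcommand{\A}{\mat{A}} \newcommand{\B}{\mat{B}} \newcommand{\D}{\mat{D}}
\newcommand{\Had}{\mat{H}} \newcommand{\I}{\mat{I}} \newcommand{\Q}{\mat{Q}}
\newcommand{\Smp}{\mat{S}} \newcommand{\U}{\mat{U}} \newcommand{\W}{\mat{W}}
\newcommand{\X}{\mat{X}} \newcommand{\Z}{\mat{Z}}
\newcommand{\Om}{\mat{\Omega}} \newcommand{\De}{\mat{\Delta}}
\newcommand{\uu}{\mathbf{u}} \newcommand{\vv}{\mathbf{v}} \newcommand{\w}{\mathbf{w}}
\newcommand{\p}{\mathbf{p}} \newcommand{\y}{\mathbf{y}} \newcommand{\z}{\mathbf{z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\R}{\mathbb{R}} \newcommand{\E}{\mathbb{E}} \newcommand{\Prob}{\mathbb{P}}
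\newcommand{\Ran}{\mathcal{R}}
\newcommand{\transp}{^{\mathsf{T}}}
\newcommand{\norm}[1]{\|#1\|_2}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{An Elementary Analysis of Dimensionality Reduction\\ for Canonical Correlation Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Avron, Boutsidis, Toledo and Zouzias on fast approximate Canonical Correlation Analysis (CCA). The algorithm, sample size, failure probability and running time are unchanged. All the guarantees of the theorem follow from one inequality for the angle between two vectors. The required property of the randomized transform is proved from scratch, without a matrix concentration theorem.
\end{abstract}

\section{Introduction}

Canonical Correlation Analysis (CCA)~\cite{Hot36} is a standard way to compare two sets of measurements made on the same samples. When the data are stored as two matrices with one row per sample, CCA finds the pairs of directions in which their column spaces are most closely aligned. We work with the linear algebraic form of the problem~\cite{GZ95}. For nonzero vectors $\uu$ and $\vv$, write
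\[
\sigma(\uu,\vv)=\frac{|\ip{\uu}{\vv}|}{\norm{\uu}\norm{\vv}} .
\]

\begin{definition}\label{def:cca}
Let $\A\in\R^{m\times n}$ and $\B\in\R^{m\times\ell}$ have ranks $p\ge q\ge1$. For $i=1,\dots,q$ in turn, choose $\w_i$ and $\p_i$ to maximize $\sigma(\A\w_i,\B\p_i)$, subject to each of the lists $\A\w_1,\dots,\A\w_i$ and $\B\p_1,\dots,\B\p_i$ being orthonormal. The $i$-th maximum is the \emph{canonical correlation} $\sigma_i(\A,\B)$. The vectors $\w_i$ and $\p_i$, which need not be unique, are \emph{canonical weights}.
\end{definition}

\subsection{Main Result}

Avron, Boutsidis, Toledo and Zouzias~\cite{ABTZ} shrink a tall-and-thin pair with the Subsampled Randomized Walsh-Hadamard Transform (SRHT) and compute an exact CCA of the small pair. Their main theorem~\cite[Theorem~15]{ABTZ} states that, with probability at least $1-\delta$, the resulting correlations and weights are an $O(\eps)$-approximate CCA of the input. It also bounds the running time. We prove this theorem in full, with $2\eps$ in place of $O(\eps)$ (see Theorem~\ref{thm:alg}).

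The proof has two independent parts. The deterministic part (Section~\ref{sec:cca}) rests on the fact that every canonical correlation is a max-min-max of cosines $\sigma(\uu,\vv)$. A linear map that nearly preserves each cosine therefore nearly preserves each correlation, and the same cosine bound controls the correlations attained by the computed weights. The probabilistic part (Section~\ref{sec:sampling}) shows that the SRHT is such a map. Its main step exchanges one sampled row for another, which gives a quadratic inequality for the sampling error. Apart from standard operation counts, the only matrix results we quote are the Bj\"orck--Golub description of CCA and the Courant--Fischer formula.

\subsection{Related Work}

The proof in~\cite{ABTZ} compares orthonormal bases of the original and the reduced column spaces. This takes three perturbation lemmas (Lemmas~10--12 there), which use Weyl's inequality, the relative perturbation theorem of Eisenstat and Ipsen~\cite{EI95}, and estimates on pseudo-inverses. Avron, Clarkson and Woodruff~\cite{ACW16} later extended the sketching approach to regularized CCA. We never choose bases for the reduced spaces, and none of these perturbation tools is needed.

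The closest precedent for Section~\ref{sec:cca} is due to Jiao, Li and Gu~\cite{JLG19}, who also use the min-max theorem. They bound each projected canonical angle by extreme angles of auxiliary subspaces spanned by principal vectors, and then estimate the sines of those angles. Their theorem gives relative error for the angles under any projection assumed to have the Johnson--Lindenstrauss property; it does not concern the weights. Bounds for the angle between two vectors are well known. Grigori and Xue~\cite[Section~3]{GX25} give them for two vectors and for a vector and a subspace, and the sharp form is the generalized Wielandt inequality~\cite{LS12}. Writing the max-min formula directly in terms of such angles is what removes the intermediate steps.

For the SRHT, the paper~\cite{ABTZ} quotes two lemmas of Tropp~\cite{Tro11}. These depend on concentration for convex functions of random signs, on the matrix Chernoff bound (and through it on Lieb's concavity theorem), and on a comparison of sampling with and without replacement~\cite{GN10}. A moment analysis based on the noncommutative Khintchine inequality appears in~\cite{CNW15}. We keep the usual plan of flattening the rows and then sampling them~\cite{AC06,Tro11}, but prove both steps directly. The techniques are borrowed. Lemma~\ref{lem:rows} uses the Gaussian averaging argument found in Hsu, Kakade and Zhang~\cite{HKZ12}. Lemma~\ref{lem:trace} is a case of the mean value trace inequality of Mackey, Jordan, Chen, Farrell and Tropp~\cite[Lemma~3.4]{MJCFT14}. Lemma~\ref{lem:sample} specializes their method of exchangeable pairs, which extends work of Stein and Chatterjee~\cite{Cha07}. Our contribution is the short, complete proof that these ideas yield.

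\section{Preliminaries}

We write $[m]=\{1,\dots,m\}$. The column space of $\A$ is $\Ran(\A)$, and $[\A;\B]$ is the matrix formed by the columns of both $\A$ and $\B$. For symmetric matrices, $\X\preceq\mat{Y}$ means that $\mat{Y}-\X$ is positive semi-definite (PSD). Logarithms are natural unless a base is shown, and inside $O(\cdot)$ they are taken to be at least $1$.

\subsection{The Bj\"orck and Golub Algorithm}

\begin{theorem}[\cite{BG73}]\label{thm:bg}
If the columns of $\Q$ and $\W$ are orthonormal bases of $\Ran(\A)$ and $\Ran(\B)$, then $\sigma_1(\A,\B),\dots,\sigma_q(\A,\B)$ are the singular values of $\Q\transp\W$, in decreasing order.
\end{theorem}

The associated algorithm finds the correlations and a set of weights in $O(m(n^2+\ell^2))$ operations. By the Courant--Fischer formula~\cite{HJ85}, the $i$-th singular value of $\Q\transp\W$ is the maximum, over $i$-dimensional subspaces of $\R^q$, of the minimum of $\norm{\Q\transp\W\y}$ over unit vectors $\y$ in the subspace. Put $\vv=\W\y$. Then $\norm{\Q\transp\vv}$ is the largest value of $\sigma(\uu,\vv)$ over nonzero $\uu\in\Ran(\A)$. Hence
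\begin{equation}\label{eq:maxmin}
\sigma_i(\A,\B)=\max_{\substack{\mathcal{Y}\subseteq\Ran(\B)\\ \dim\mathcal{Y}=i}}\ \ \min_{\mathbf{0}\ne\vv\in\mathcal{Y}}\ \ \max_{\mathbf{0}\ne\uu\in\Ran(\A)}\ \sigma(\uu,\vv).
\end{equation}

\subsection{Subspace Embeddings and the Walsh-Hadamard Transform}

Let the columns of $\U$ be an orthonormal basis of a subspace $\mathcal{V}\subseteq\R^m$. A matrix $\Om$ is an \emph{$\eps$-embedding} of $\mathcal{V}$ if $\norm{\U\transp\Om\transp\Om\U-\I}\le\eps$. Equivalently,
\begin{equation}\label{eq:embed}
|\ip{\Om\uu}{\Om\vv}-\ip{\uu}{\vv}|\le\eps\,\norm{\uu}\norm{\vv}\qquad\text{for all }\uu,\vv\in\mathcal{V}.
\end{equation}

As in~\cite{ABTZ}, the transform requires $m$ to be a power of two. Appending zero rows achieves this without changing the CCA, and at most doubles $m$. The normalized Walsh-Hadamard matrix $\Had\in\R^{m\times m}$ is orthogonal, has entries $\pm m^{-1/2}$, and can be applied to a vector in $O(m\log m)$ operations. Throughout, $\D$ is an $m\times m$ diagonal matrix of independent uniform signs.

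\section{Bounds for Randomized Row Sampling}\label{sec:sampling}

This section contains three lemmas. The first shows that $\Had\D$ makes all rows of an orthonormal matrix short. The other two show that a uniform sample of short rows nearly preserves the Gram matrix.

\begin{lemma}[Row norms]\label{lem:rows}
Let $\U\in\R^{m\times d}$ have orthonormal columns, and let $\z_1\transp,\dots,\z_m\transp$ be the rows of $\sqrt m\,\Had\D\U$. Then, for every $L>0$,
\[
\Prob\Big[\max_i\norm{\z_i}^2>L\Big]\le m\,2^{d/2}e^{-L/4}.
\]
\end{lemma}

\begin{proof}
Each $\z_i$ has the form $\U\transp\bm\xi$, where $\bm\xi$ is a vector of independent uniform signs. Let $\g\in\R^d$ be an independent standard Gaussian vector. Averaging first over $\g$, or first over $\bm\xi$, and using $\cosh x\le e^{x^2/2}$ and $\norm{\U\g}=\norm{\g}$, we get
\[
\E\,e^{\norm{\z_i}^2/4}=\E\,e^{\ip{\bm\xi}{\U\g}/\sqrt2}\le\E\,e^{\norm{\g}^2/4}=2^{d/2}.
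\]
Now apply Markov's inequality and a union bound over $i$.
\end{proof}

\begin{lemma}[Trapezoid rule for traces]\label{lem:trace}
Let $\Z$ and $\Z'$ be symmetric matrices, let $\De=\Z-\Z'$, and let $t\ge1$ be odd. Then
\[
\tr\big[\De(\Z^t-\Z'^{\,t})\big]\le\frac t2\,\tr\big[\De^2(\Z^{t-1}+\Z'^{\,t-1})\big].
\]
\end{lemma}

\begin{proof}
Let $(a,\uu)$ and $(b,\vv)$ run over orthonormal eigenbases of $\Z$ and $\Z'$, with $a$ and $b$ the eigenvalues. Since $\uu\transp(\Z^s-\Z'^{\,s})\vv=(a^s-b^s)\ip{\uu}{\vv}$ for $s=1$ and $s=t$, the two sides equal
\[
\sum(a-b)(a^t-b^t)\ip{\uu}{\vv}^2
\qquad\text{and}\qquad
\frac t2\sum(a-b)^2(a^{t-1}+b^{t-1})\ip{\uu}{\vv}^2 .
\]
The inequality holds term by term. Indeed, for $a\neq b$, the quotient $(a^t-b^t)/(a-b)$ is the mean of the convex function $tx^{t-1}$ between $a$ and $b$, so it is at most the average of the endpoint values.
\end{proof}

\begin{lemma}[Sampling without replacement]\label{lem:sample}
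Let $\X_1,\dots,\X_m$ be symmetric $d\times d$ matrices with $\mat{0}\preceq\X_i\preceq L\I$ and $\frac1m\sum_i\X_i=\I$. Let $0<\eps\le1/2$, and let $k\ge1$ and $r$ be integers with $5kL\eps^{-2}\le r\le m$. For a uniformly random $r$-element subset $T\subseteq[m]$, put $\Z=\frac1r\sum_{i\in T}\X_i-\I$. Then
\[
\Prob\big[\norm{\Z}>\eps\big]\le d\,2^{-k}.
\]
\end{lemma}

\begin{proof}
Given $T$, draw $i\in T$ and $j\in[m]$ uniformly and independently. Form $T'$ by replacing $i$ with $j$ if $j\notin T$, and set $T'=T$ otherwise. An exchange and its reverse are equally likely, so $(T,T')$ and $(T',T)$ have the same distribution. Let $\Z'$ be the matrix defined by $T'$, and let
\[
\De=\Z-\Z'=\tfrac1r(\X_i-\X_j)\,\bm 1_{\{j\notin T\}}.
\]
Dropping the indicator does not change $\E[\De\mid T]$, because the terms with $i,j\in T$ cancel in pairs. It can only increase $\De^2$ in the PSD order. Since $\E[\X_i\mid T]=\Z+\I\succeq\mat{0}$, $\E[\X_j\mid T]=\I$, and $\X_s^2\preceq L\X_s$ for all $s$, we obtain
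\begin{equation}\label{eq:cond}
r\,\E[\De\mid T]=\Z,
\qquad
r^2\,\E[\De^2\mid T]\preceq\E[\X_i^2+\X_j^2\mid T]-2(\Z+\I)\preceq L(\Z+2\I).
\end{equation}
Let $t=2k-1$, so that $\Z^{t-1}$ is PSD. Then
\begin{align*}
\E\tr\Z^{2k}
&=r\,\E\tr[\De\Z^t]=\frac r2\,\E\tr\big[\De(\Z^t-\Z'^{\,t})\big]
&&\text{by \eqref{eq:cond} and symmetry in $T,T'$}\\
&\le\frac{rt}2\,\E\tr[\De^2\Z^{t-1}]
&&\text{by Lemma~\ref{lem:trace} and symmetry}\\
&\le\frac{tL}{2r}\,\E\tr\big[\Z^{2k-1}+2\Z^{2k-2}\big]
&&\text{by \eqref{eq:cond}.}
\end{align*}
Let $\lambda$ be a uniformly chosen one of the $d$ eigenvalues of $\Z$, and let $\nu=(\E\lambda^{2k})^{1/(2k)}$. Jensen's inequality gives $\frac1d\E\tr\Z^s=\E\lambda^s\le\nu^s$ for $0\le s\le2k$, with equality for $s=2k$. As $tL/(2r)\le\eps^2/5$, the last display yields
\[
\nu^2\le\frac{\eps^2}{5}\,(\nu+2).
\]
Since $\eps\le1/2$, this forces $\nu\le1/2$, and therefore $\nu^2\le\eps^2/2$. By Markov's inequality,
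\[
\Prob\big[\norm{\Z}>\eps\big]\le\eps^{-2k}\,\E\tr\Z^{2k}=d\,(\nu^2/\eps^2)^k\le d\,2^{-k}.\qedhere
\]
\end{proof}

\section{CCA of Embedded Pairs}\label{sec:cca}

We now show that an exact CCA of an embedded pair is an approximate CCA of the original pair. No randomness is involved.

\begin{theorem}\label{thm:det}
Let $\A$ and $\B$ be as in Definition~\ref{def:cca}, and let $\Om$ be an $\eps$-embedding of $\mathcal{V}=\Ran([\A;\B])$, where $\eps\le1/2$. Then $\Om\A$ and $\Om\B$ have ranks $p$ and $q$. Let $\hat\sigma_i$ be their canonical correlations, and let $\w_i,\p_i$ be any choice of their canonical weights. For all $i,j\in[q]$:
\begin{enumerate}[(a)]
\item (Correlations) $|\sigma_i(\A,\B)-\hat\sigma_i|\le2\eps$.
\item (Orthonormality) Both $\ip{\A\w_i}{\A\w_j}$ and $\ip{\B\p_i}{\B\p_j}$ are within $2\eps$ of $\bm 1_{\{i=j\}}$.
\item (Attained correlations) $|\sigma_i(\A,\B)-\sigma(\A\w_i,\B\p_i)|\le4\eps$.
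\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:embed}, $\Om$ is injective on $\mathcal{V}$, so it preserves both ranks. For unit vectors $\uu,\vv\in\mathcal{V}$, \eqref{eq:embed} also gives $|1-\norm{\Om\uu}\norm{\Om\vv}|\le\eps$. Hence $|\ip{\Om\uu}{\Om\vv}|$ is within $\eps$ of $\sigma(\Om\uu,\Om\vv)$, as well as within $\eps$ of $\sigma(\uu,\vv)$. By scaling,
\begin{equation}\label{eq:cos}
|\sigma(\Om\uu,\Om\vv)-\sigma(\uu,\vv)|\le2\eps\qquad\text{for all nonzero }\uu,\vv\in\mathcal{V}.
\end{equation}

{\bf Proof of (a).} The map $\Om$ is a linear bijection from $\Ran(\A)$ to $\Ran(\Om\A)$, and from $\Ran(\B)$ to $\Ran(\Om\B)$. So $\hat\sigma_i$ is given by the right side of \eqref{eq:maxmin}, over the same $\mathcal{Y}$, $\vv$ and $\uu$, with $\sigma(\Om\uu,\Om\vv)$ in place of $\sigma(\uu,\vv)$. By \eqref{eq:cos} this changes every entry, and hence the max-min-max, by at most $2\eps$.

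{\bf Proof of (b).} The vectors $\Om\A\w_i$ are orthonormal. So \eqref{eq:embed} gives $\norm{\A\w_i}^2\le1/(1-\eps)\le2$, and then $|\bm 1_{\{i=j\}}-\ip{\A\w_i}{\A\w_j}|\le2\eps$. The same holds for $\B$.

{\bf Proof of (c).} We have $\sigma(\Om\A\w_i,\Om\B\p_i)=\hat\sigma_i$ by definition. Apply \eqref{eq:cos} and (a).
\end{proof}

\section{Fast Approximate CCA}\label{sec:alg}

The notion of approximation and the algorithm are those of~\cite{ABTZ}.

\begin{definition}[Approximate CCA]\label{def:approx}
Let $0\le\eta\le1$. Nonnegative numbers $\hat\sigma_i$ and vectors $\w_i,\p_i$, for $i\in[q]$, form an \emph{$\eta$-approximate CCA} of $(\A,\B)$ if statements (a), (b) and (c) of Theorem~\ref{thm:det} hold with each error bound replaced by $\eta$.
\end{definition}

In Algorithm~\ref{alg:cca} we round $r$ up to an integer and display the factor $\sqrt{m/r}$. This factor, which (b) requires, is part of the description and analysis in~\cite{ABTZ} but is not shown in the pseudo-code there.

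\begin{algorithm}[ht]
\caption{Fast Approximate CCA~\cite{ABTZ}}\label{alg:cca}
\begin{algorithmic}[1]
\STATE {\bf Input:} $\A$ and $\B$ as in Definition~\ref{def:cca} with $m\ge n\ge\ell$; $0<\eps<1/2$; $0<\delta<1$.
\STATE $r\longleftarrow\min\Big(\Big\lceil54\eps^{-2}\big[\sqrt{n+\ell}+\sqrt{8\log(12m/\delta)}\big]^2\log(3(n+\ell)/\delta)\Big\rceil,\ m\Big)$.
\STATE Draw $\D$ and, independently, a uniformly random $r$-element subset $T\subseteq[m]$.
\STATE Form $\Om\A$ and $\Om\B$, where $\Om=\sqrt{m/r}\;\Smp\Had\D$ and $\Smp$ selects the rows indexed by $T$.
\STATE {\bf Output:} the canonical correlations and a set of canonical weights of $(\Om\A,\Om\B)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
The output of Algorithm~\ref{alg:cca} is a $2\eps$-approximate CCA of $(\A,\B)$ with probability at least $1-\delta$. If the last step uses the Bj\"orck and Golub algorithm, the running time is
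\[
O\Big(mn\log m+\eps^{-2}\big[\sqrt n+\sqrt{\log(m/\delta)}\big]^2\log(n/\delta)\,n^2\Big).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:det}, it suffices to show that $\Om$ is an $(\eps/2)$-embedding of $\Ran([\A;\B])$ with probability at least $1-\delta$. If $r=m$, then $\Om$ is orthogonal, so assume $r<m$. Put
\[
N=n+\ell\ge2,\qquad L=1.5N+4\log(2m/\delta),\qquad k=\lceil\log_2(2N/\delta)\rceil .
\]
Then $L\le1.5\big[\sqrt N+\sqrt{8\log(12m/\delta)}\big]^2$ and $k\le\log_2(4N/\delta)\le1.8\log(3N/\delta)$. Since $20\cdot1.5\cdot1.8=54$, we have $r\ge5kL(\eps/2)^{-2}$.

Let $\U\in\R^{m\times d}$ be an orthonormal basis of $\Ran([\A;\B])$, so $d\le N$. With $\z_i$ as in Lemma~\ref{lem:rows}, set $\X_i=\z_i\z_i\transp$. Then
\[
\frac1m\sum_{i=1}^m\X_i=\I,\qquad\frac1r\sum_{i\in T}\X_i=\U\transp\Om\transp\Om\U .
\]
Lemma~\ref{lem:rows} and $\sqrt2\le e^{3/8}$ show that $\X_i\preceq L\I$ for all $i$, except with probability $\delta/2$. For each $\D$ with this property, Lemma~\ref{lem:sample} gives $\norm{\U\transp\Om\transp\Om\U-\I}\le\eps/2$, except with probability $d\,2^{-k}\le\delta/2$ over $T$. The total failure probability is at most $\delta$.

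{\bf Running time analysis.} Steps 2 and 3 cost $O(m)$. As $\ell\le n$, step 4 costs $O(mn\log m)$ and step 5 costs $O(rn^2)$. Substituting the value of $r$ gives the bound.
\end{proof}

\section{Other Transforms and Sharper Bounds}

The two remarks in this section are not needed for Theorem~\ref{thm:alg}.

Theorem~\ref{thm:det} holds for every embedding, so it also applies to the sparse transform considered in~\cite[Section~6]{ABTZ}. For plain row sampling, let $\uu_i\transp$ be the rows of the basis $\U$ above, and let $\mu=\max_i\norm{\uu_i}^2$ be its coherence. Lemma~\ref{lem:sample} with $\X_i=m\uu_i\uu_i\transp$ shows that any $r$ with $20\eps^{-2}m\mu\lceil\log_2(d/\delta)\rceil\le r\le m$ gives a $2\eps$-approximate CCA with probability at least $1-\delta$.

One can also replace \eqref{eq:cos} by the generalized Wielandt inequality~\cite[Section~2]{LS12}. For an $\eps$-embedding of $\mathcal{V}$, nonzero $\uu,\vv\in\mathcal{V}$ and $c=\sigma(\uu,\vv)$, it states that
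\[
\frac{c-\eps}{1-\eps c}\le\sigma(\Om\uu,\Om\vv)\le\frac{c+\eps}{1+\eps c}.
\]
Both bounds increase with $c$, so they pass through \eqref{eq:maxmin}. Rearranging gives
\[
|\sigma_i(\A,\B)-\hat\sigma_i|\le\eps\,\big(1-\hat\sigma_i\,\sigma_i(\A,\B)\big).
\]
This halves the bounds in (a) and (c), so Algorithm~\ref{alg:cca} in fact returns an $\eps$-approximate CCA with probability at least $1-\delta$. The bound also shrinks for correlations near $1$, in agreement with the experiments of~\cite{ABTZ} and the theorem of~\cite{JLG19}.

\section{Conclusions}

We reproved the fast approximate CCA theorem of~\cite{ABTZ} with its original parameters. The passage from an embedding to an approximate CCA needs only the cosine bound \eqref{eq:cos} and the formula \eqref{eq:maxmin}. The embedding itself follows from one Gaussian average and one random exchange of rows.

\end{document}
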